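# A short proof that inference with learned clusters controls size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Hansen, Kozbur and Villacorta showed that two standard cluster-based tests keep their asymptotic level under spatial dependence when the clusters are learned by $k$-medoids. We give a short direct proof under weaker hypotheses. The geometry follows from one swap inequality, and the central limit theorem from one telescoping identity.

## 1. Previous results and what is new

Ibragimov and Müller [11] (IM) and Canay, Romano and Shaikh [5] (CRS) gave tests that are valid when the cluster estimates are asymptotically independent and Gaussian. Bester, Conley and Hansen [3] derived such independence for prespecified lattice clusters with small boundaries.

Cao, Hansen, Kozbur and Villacorta [1] proved validity for clusters learned by $k$-medoids. Their main result is Corollaries 1 and 2, which combine their Theorems 1–7. Leung extended the balance of $k$-medoids clusters to growing $k$ [13], and treated network clusters whose boundaries are assumed small [12]. I know of no proof of the full result other than that in [1].

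The proof below uses no result of [1], and replaces its three stages as follows.

| Stage | In [1] | Here |
|---|---|---|
| Small boundaries | A net of the boundary, a family of contracted copies, a trigonometric separation estimate, and a packing count | A cluster has asymptotically the same centroid with and without its boundary points |
| Normality | Assouad's embedding theorem, a transfer of the mixing conditions, and the Jenish–Prucha limit theorem [10] | A direct computation in the given metric space |
| Size | Almost sure representations and uniform comparisons of tests | Subsequences and the portmanteau theorem |

The hypotheses also become weaker. No bound on the ambient dimension is needed, and the summability condition on the four-point mixing coefficients is replaced by $\alpha_{2,2}(r)\to0$.

**Credit for ideas.** Moving a medoid to a distant point comes from [1]. The centroid step adapts to swap-optimal medoids the classical fact that optimal quantizers have null cell boundaries [9, Theorem 4.2]. The limit theorem uses the method of Stein and Tikhomirov [14, 15], which Bolthausen [4] applied to random fields. Site-by-site telescoping appears in Dedecker's work on stationary lattice fields [7]. Here it lets us work at a fixed radius, so no growing radius has to be tuned.

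**Quoted results.** Beyond textbook probability we use two inequalities, both of which also underlie [1].

* **Covariance inequality** [6, 8]. Let $\alpha(F,G)=\sup|P(A\cap B)-P(A)P(B)|$, taken over $A\in\sigma(F)$ and $B\in\sigma(G)$. For $2<p\le\infty$, $|\operatorname{Cov}(F,G)|$ is at most an absolute constant times $\|F\|_p\|G\|_p\,\alpha(F,G)^{1-2/p}$.
* **Bakirov–Székely inequality** [2], [11, Theorem 1]. Apply the two-sided Student test of level $\alpha\le2\Phi(-\sqrt3)$ to $k\ge2$ independent centered Gaussians with arbitrary positive variances. It rejects with probability at most $\alpha$.

## 2. The theorem

Let $(\Lambda_n,d)$ be a nonrandom metric space of $n$ locations, with closed balls $B(x,r)$. Constants do not depend on $n$.

**(A) Volume growth.** There are $L\ge1$ and $\delta>0$ such that, for all $x$ and all $r>0$,
$$\min(n,r^\delta/L)\le|B(x,r)|\le\max(Lr^\delta,1).$$

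**(C) Coarse convexity.** There are a constant $K$ and maps $f=f_n$ from $\Lambda_n$ to a real Hilbert space with $\big||f(x)-f(y)|-d(x,y)\big|\le K$. Moreover, for all $x,y$ and $t\in[0,1]$, some $g\in\Lambda_n$ satisfies
$$d(x,g)\le t\,d(x,y)+K,\qquad d(g,y)\le(1-t)\,d(x,y)+K.$$

**(M) Model and mixing.** The data satisfy $Y_x=R_x'\beta+U_x$, and $\theta_0$ is the first coordinate of $\beta$. The instruments $Z_x$ satisfy $EZ_xU_x=0$ and $EZ_xR_x'=Q$ for a fixed invertible matrix $Q$. Put
$$\zeta_x=(Z_xU_x,\ Z_xR_x'-Q),\qquad \eta_x=e_1'Q^{-1}Z_xU_x.$$
Let $\alpha_{u,v}(r)$ be the supremum of $\alpha((\zeta_x)_{x\in A},(\zeta_x)_{x\in B})$ over all $n$ and all sets with $|A|\le u$, $|B|\le v$ and $d(A,B)\ge r$. For some $p>2$, $\nu>\delta$ and $c_0>0$:

1. the variables $|\zeta_x|^p$ are uniformly integrable over $n$ and $x$;
2. $\alpha_{1,1}(r)^{1-2/p}+\alpha_{1,\infty}(r)=O(r^{-\nu})$, and $\alpha_{2,2}(r)\to0$;
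3. $\operatorname{Var}\sum_{x\in A}\eta_x\ge c_0|A|$ for every $A\subseteq\Lambda_n$.

**Clusters.** The $k$-medoids algorithm stops at a $k$-point set $I\subseteq\Lambda_n$ whose cost $\sum_xd(x,I)^2$ cannot be lowered by replacing one medoid. Each location joins the cluster $C_a$ of a nearest medoid $a\in I$. Any nonrandom choice of stopping point and tie-breaking is allowed.

**Tests.** Number the clusters $1,\dots,k$, and let $\hat\theta_j$ be the instrumental variables estimate from cluster $j$. (Least squares is the case $Z_x=R_x$.) To test $\theta_0=\theta^*$, put $S_j=\sqrt{n/k}\,(\hat\theta_j-\theta^*)$. Student's statistic is
$$T(s)=u(s)\sqrt{\frac{k-1}{k-u(s)^2}},\qquad u(s)=\frac{\sum_js_j}{|s|}.$$

* IM rejects if $|T(S)|$ exceeds the $1-\alpha/2$ quantile of the $t_{k-1}$ law.
* CRS rejects if $|T(S)|>q(S)$. Here $q(s)$ is the $\lceil2^k(1-\alpha)\rceil$-th smallest of the numbers $|T(hs)|$, where $h\in\{\pm1\}^k$ changes the signs of the coordinates.

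The procedure uses the data to choose $\hat k\in\{2,\dots,k_{\max}\}$ and $\hat\alpha\le\alpha$, and runs the test with these values. Let $E_k$ be the event that the level-$\alpha$ test with $k$ clusters rejects.

**(S) Selection.** There are nonrandom sets $J_n$ with $P(\hat k\in J_n)\to1$ and
$$\max_{k\in J_n}|P(E_k\mid\hat k=k)-P(E_k)|\to0.$$

> **Theorem 1.** Assume (A), (C), (M), (S) and $\theta_0=\theta^*$, with $k_{\max}$ fixed. Then
> $$\limsup_{n\to\infty}P(\text{the procedure rejects})\le\alpha.$$
> This holds for CRS with any $\alpha\in(0,1)$, and for IM with $\alpha\le2\Phi(-\sqrt3)$.

**The hypotheses of [1] imply these.** Their Condition 1 gives (A), and their Condition 6 is (S).

Their Conditions 2 and 5 give (M), with $p=2+\mu$ in their notation. Parts (ii), (iii)–(v) and (vi) of Condition 2 give items 1, 2 and 3 respectively, provided $\nu>\delta$. Their $\nu$ is a dimension such that the spaces $(\Lambda_n,d^{3/4})$ have uniformly bi-Lipschitz embeddings in $\mathbb R^\nu$. By (A), the image consists of $n$ uniformly separated points in a ball of radius $O(n^{3/(4\delta)})$. Comparing volumes gives $\nu\ge4\delta/3$.

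Hypothesis (C) is the convexity hypothesis of their Theorem 3, without its dimension bound. The interpolation inequalities are misprinted in that statement, and we use the form in its proof. Their corollaries rely on Theorem 3 but do not repeat this hypothesis. Section 7 shows that they are false without it.

Sections 3–5 contain the whole proof of Theorem 1.

## 3. Geometry

> **Lemma 1.** Assume (A) and (C), and fix $k\ge2$. There is $c>0$ such that, for $n>k$, every cluster has at least $cn$ points. If $r_n=o(n^{1/\delta})$, only $o(n)$ points lie within distance $r_n$ of a cluster other than their own.

**Proof.** By (A), the diameter $D$ satisfies $n/L\le D^\delta\le Ln$. Divide all distances by $D$, and let $\lambda$ be the uniform probability measure on $\Lambda_n$. For $0<s\le1$,
$$s^\delta/L^2\le\lambda(B(x,s))\le\max(L^2s^\delta,1/n).$$

Fix distinct medoids $a,b$, and take any location $g$ and any set $A\subseteq\Lambda_n$. Replace $a$ by $g$, assign $A$ to $g$, assign $C_a\setminus A$ to $b$, and keep all other assignments. This cannot lower the cost, so
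$$\int_A\big[d(x,I)^2-d(x,g)^2\big]\,d\lambda\ \le\ \int_{C_a\setminus A}\big[d(x,b)^2-d(x,a)^2\big]\,d\lambda.\tag{1}$$

*A long move gives balance and separation.* Fix $s>0$ with $kL^2(3s)^\delta<1$. The balls of radius $3s$ about the medoids do not cover $\Lambda_n$. Take $g$ outside them and $A=B(g,s)$. The left side of (1) is at least $3s^{2+\delta}/L^2=:2c$, and the right side is at most $2d(a,b)\lambda(C_a)$. Since $d(a,b)$ and $\lambda(C_a)$ are at most 1,
$$\lambda(C_a)\ge c,\qquad d(a,b)\ge c.\tag{2}$$

*A short move locates the centroid.* Let $r=r_n/D\to0$ and $N=\{x\in C_a:d(x,C_b)\le r\}$. The triangle inequality through a nearest point of $C_b$ gives
$$d(x,b)\le d(x,a)+2r\qquad(x\in N).\tag{3}$$
Let $A$ be either $C_a$ or $C_a\setminus N$. In both cases the right side of (1) is at most $4r$.

Put $\bar x=(f(x)-f(a))/D$ and $v_A=\int_A\bar x\,d\lambda$. Then $|\bar x-\bar y|=d(x,y)+o(1)$. This error and those below are uniform over locations.

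Fix $t\in(0,1)$. Given $y$, use (C) to choose $g$ with $|\bar g|\le t|\bar y|+o(1)$ and $|\bar g-\bar y|\le(1-t)|\bar y|+o(1)$. Then
$$|\bar g-t\bar y|^2=(1-t)|\bar g|^2+t|\bar g-\bar y|^2-t(1-t)|\bar y|^2\le o(1).$$
The left side of (1) therefore equals $2t\langle v_A,\bar y\rangle-t^2|\bar y|^2\lambda(A)+o(1)$. Hence
$$2\langle v_A,\bar y\rangle\le t+o(1).$$
Integrating over $y\in A$ gives $2|v_A|^2\le t+o(1)$. Since $t$ is arbitrary, $|v_A|\to0$.

*Subtract.* We obtain $|v_N|=|v_{C_a}-v_{C_a\setminus N}|\to0$. Squaring (3) gives $|\bar b|^2\le2\langle\bar x,\bar b\rangle+o(1)$ on $N$, so
$$\lambda(N)|\bar b|^2\le2\langle v_N,\bar b\rangle+o(1)\to0.$$
By (2), $|\bar b|\ge c-o(1)$, and thus $\lambda(N)\to0$. Sum over the pairs $a,b$. ∎

## 4. Normality

Assume (A) and (M). Let $\xi_x$ be a centered real function of $\zeta_x$, where the function may depend on $n$ and $x$. Put $W=n^{-1/2}\sum_x\xi_x$.

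Summing over dyadic shells, (A) gives $\sum_{y:d(x,y)>r}d(x,y)^{-\nu}=O(r^{\delta-\nu})$ for $r\ge1$. With $M=\max_x\|\xi_x\|_p$, the covariance inequality then gives, uniformly in $n$ and $x$,
$$\sum_{y:d(x,y)>r}|E\xi_x\xi_y|=O(M^2r^{\delta-\nu}),\qquad \operatorname{Var}W=O(M^2).\tag{4}$$

> **Lemma 2.** Suppose the $|\xi_x|^p$ are uniformly integrable, and let $\sigma_n^2=\operatorname{Var}W$. Then $Ee^{itW}-e^{-t^2\sigma_n^2/2}\to0$ for every real $t$.

**Proof.** Truncate each $\xi_x$ at a fixed height and recenter. By (4) applied to the remainders, the change in $W$ tends to zero in $L^2$ as the height grows, uniformly in $n$. So we may assume that the $\xi_x$ are uniformly bounded. All estimates below are uniform for $t$ in a bounded interval.

For each $x$, list all locations in order of increasing distance from $x$. Let $W_{xy}$ be the part of the sum $W$ that comes from locations strictly after $y$ in this list. Telescoping gives
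$$e^{itW}-1=\sum_y\big(e^{it\xi_y/\sqrt n}-1\big)e^{itW_{xy}}.$$
Multiply by $\xi_x/\sqrt n$, take expectations and sum over $x$:
$$E[We^{itW}]=\frac1n\sum_{x,y}E[\xi_xF_{xy}],\qquad F_{xy}=\sqrt n\,\big(e^{it\xi_y/\sqrt n}-1\big)e^{itW_{xy}}.$$
Fix $r\ge1$ and split this sum at distance $r$.

*Far pairs.* The variable $F_{xy}$ is bounded and depends only on locations at distance at least $d(x,y)$ from $x$. So $E[\xi_xF_{xy}]=O(\alpha_{1,\infty}(d(x,y)))$. The pairs with $d(x,y)>r$ therefore contribute $O(r^{\delta-\nu})$.

*Near pairs.* There are $O(n)$ pairs with $d(x,y)\le r$. For these, $W-W_{xy}=O(n^{-1/2})$, so $F_{xy}=it\xi_ye^{itW}+O(n^{-1/2})$. Thus, as $n\to\infty$ with $r$ fixed,
$$E[We^{itW}]=it\,E[Ve^{itW}]+O(r^{\delta-\nu})+o(1),\qquad V=\frac1n\sum_{d(x,y)\le r}\xi_x\xi_y.$$

By (4), $EV=\sigma_n^2+O(r^{\delta-\nu})$. For any fixed $\rho$, each near pair lies within distance $\rho$ of only boundedly many near pairs. Hence $\limsup_n\operatorname{Var}V=O(\alpha_{2,2}(\rho))$, with a constant independent of $\rho$. So $\operatorname{Var}V\to0$.

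Put $\varphi_n(t)=Ee^{itW}$, so that $\varphi_n'(t)=iE[We^{itW}]$. Letting $n\to\infty$ and then $r\to\infty$ gives
$$\varphi_n'(t)+t\sigma_n^2\varphi_n(t)\to0.$$
Multiply by $e^{t^2\sigma_n^2/2}$, which is bounded by (4), and integrate from $0$. ∎

## 5. Proof of Theorem 1

**The cluster estimates.** Fix $k$. By (4) and $|C_j|\ge cn$,
$$|C_j|^{-1}\sum_{x\in C_j}Z_xR_x'=Q+o_P(1),\qquad n^{-1/2}\sum_{x\in C_j}Z_xU_x=O_P(1).$$
Therefore $S_j=W_j+o_P(1)$, where
$$W_j=n^{-1/2}\sum_{x\in C_j}\frac{n}{\sqrt k\,|C_j|}\,\eta_x.$$
The weights are bounded above and away from zero. So is $\operatorname{Var}W_j$, by (4) and item 3 of (M).

For fixed $r$, Lemma 1 and (A) show that only $o(n)$ pairs at distance at most $r$ join different clusters. By (4), $\operatorname{Cov}(W_j,W_l)=o(1)+O(r^{\delta-\nu})$ for $j\ne l$. Since $r$ is arbitrary, these covariances tend to zero.

Take a subsequence along which $P(E_k)$ tends to its upper limit and each $\operatorname{Var}W_j$ converges. Lemma 2, applied to linear combinations of the $W_j$, gives $S\Rightarrow G$. Here $G$ has independent centered Gaussian coordinates with positive variances.

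**The tests.** Both rejection regions have Lebesgue-null boundaries. For IM, the boundary lies in a quadric. For CRS, the decision depends only on the ordering of the numbers $|\sum_jh_js_j|$, which is locally constant off finitely many hyperplanes. The portmanteau theorem gives
$$\limsup_nP(E_k)=P(\text{the test rejects at }G).$$

For IM this is at most $\alpha$ by the Bakirov–Székely inequality. For CRS, $q(hs)=q(s)$, so for every $s$ at most $\alpha2^k$ sign vectors $h$ lead to rejection at $hs$. Since $hG$ has the law of $G$, averaging over $h$ again gives the bound $\alpha$.

**Selection.** Lowering the level shrinks both rejection regions. By (S), the procedure rejects with probability at most
$$P(\hat k\notin J_n)+\sum_{k\in J_n}P(\hat k=k)P(E_k\mid\hat k=k)\ \le\ \max_kP(E_k)+o(1).\tag{5}$$
The right side is at most $\alpha+o(1)$. ∎

## 6. General candidate partitions

Theorems 6 and 7 of [1] assume a Gaussian approximation in place of a model, and Theorem 6 allows unboundedly many clusters. These statements need only one further case.

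> **Theorem 2.** For each $n$, consider any family of candidate partitions, each with a statistic $S\in\mathbb R^k$, where $k\ge2$ may vary. Suppose each $S$ is coupled with a centered Gaussian vector $G$ with independent coordinates, whose variances lie in a fixed compact subset of $(0,\infty)$. Suppose $|S-G|\to0$ in probability along every sequence of candidates, and that (S) holds with candidates in place of $k$. Then the conclusion of Theorem 1 holds.
>
> If $k$ is bounded, CRS may replace $|T|$ by any continuous statistic $w=w_k$ such that any two of the functions $s\mapsto w(hs)$ are identical or differ almost everywhere.

**Proof.** By (5), it suffices to treat the candidate with the largest rejection probability for each $n$. Passing to subsequences, we may assume that $k$ is constant or tends to infinity.

If $k$ is constant, we may also assume that the variances converge, and the argument of Section 5 applies. For a general $w$, the hypothesis makes the ordering of the $w(hs)$ locally constant at almost every $s$, which is all that argument needs.

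Suppose $k\to\infty$, and put $\tau^2=\sum_j\operatorname{Var}G_j\asymp k$. Then $\sum_jG_j/\tau$ is standard normal. Since $\sum_jEG_j^4=O(k)$, we have $|G|/\tau\to1$ and $\max_j|G_j|/\tau\to0$ in probability. Also $|\sum_j(S_j-G_j)|\le\sqrt k\,|S-G|$. Hence
$$u(S)\Rightarrow N(0,1),\qquad \max_j|S_j|/|S|\to0\ \text{ in probability}.$$
The first limit gives $T(S)\Rightarrow N(0,1)$, so the IM rejection probability tends to $\alpha$. By the second limit and Lindeberg's theorem for random signs, the CRS critical value for $|u|$ tends in probability to $\Phi^{-1}(1-\alpha/2)$. So the CRS rejection probability also tends to $\alpha$. ∎

## 7. Hypothesis (C) cannot be omitted

For large $n$, put $m=\lfloor n/5\rfloor$ and $\ell=n-4m-2=m+O(1)$. Let $\Lambda_n\subset\mathbb Z^3$, with the Euclidean metric, be the union of three strands:
$$A_\pm=\{(\pm(10m+1),j,0):|j|\le m\},\qquad \Gamma=\{((-1)^v,0,v):1\le v\le\ell\}.$$
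Each strand has order $n$ points with spacing $1$ or $\sqrt5$, and the diameter is $O(n)$. So (A) holds with $\delta=1$.

**The clusters.** Take $k_{\max}=2$ and $\hat\alpha=\alpha$, so that (S) is trivial. The midpoints of $A_+$ and $A_-$ have cost $(305/3+o(1))m^3$. A pair of medoids that misses $A_+$ or $A_-$ costs at least $200m^3$. With one medoid on each, moving either to its midpoint lowers the cost.

The midpoints are therefore the global optimum, and in particular a stopping point. Their clusters are $A_+$ together with the even-indexed points of $\Gamma$, and $A_-$ together with the odd-indexed points.

**The data.** Let all $\varepsilon_x,\varepsilon'_x,\omega_v$ be independent standard normals. Set $Z_x=1$ and $R_x=1+\varepsilon'_x$. Set $U_x=\varepsilon_x$ on $A_\pm$, and $U_x=(\omega_v+\omega_{v+1})/\sqrt2$ at the $v$-th point of $\Gamma$.

The field $\zeta_x=(U_x,\varepsilon'_x)$ is Gaussian with finite dependence range. The covariance matrix of its sum over any set $A$ is at least $|A|$ times the identity. So (M) holds, as does Condition 5 of [1].

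**The tests fail.** The two cluster sums of $U$ have variances $n/2+O(1)$ and covariance $(\ell-1)/2$. Thus $S$ converges to a pair of standard normals with correlation $1/5$. Consequently
$$T(S)=\frac{S_1+S_2}{|S_1-S_2|}\ \Rightarrow\ \sqrt{3/2}\;t_1.$$
IM therefore over-rejects at every level. At $\alpha=0.05$, its limiting rejection probability is about $0.061$. CRS at level $1/2$ rejects when $|T(S)|>1$, and this has limiting probability greater than $1/2$.

## References

1. J. Cao, C. Hansen, D. Kozbur and L. Villacorta, *Inference for dependent data with learned clusters*, arXiv:2107.14677. Numbering follows the arXiv version.
2. N. K. Bakirov and G. J. Székely, Student's t-test for Gaussian scale mixtures, *J. Math. Sci.* 139 (2006).
3. C. A. Bester, T. G. Conley and C. B. Hansen, Inference with dependent data using cluster covariance estimators, *J. Econometrics* 165 (2011).
4. E. Bolthausen, On the central limit theorem for stationary mixing random fields, *Ann. Probab.* 10 (1982).
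5. I. A. Canay, J. P. Romano and A. M. Shaikh, Randomization tests under an approximate symmetry assumption, *Econometrica* 85 (2017).
6. Yu. A. Davydov, Convergence of distributions generated by stationary stochastic processes, *Theory Probab. Appl.* 13 (1968).
7. J. Dedecker, A central limit theorem for stationary random fields, *Probab. Theory Related Fields* 110 (1998).
8. P. Doukhan, *Mixing: Properties and Examples*, Springer, 1994, §1.2.
9. S. Graf and H. Luschgy, *Foundations of Quantization for Probability Distributions*, Springer, 2000.
10. N. Jenish and I. R. Prucha, Central limit theorems and uniform laws of large numbers for arrays of random fields, *J. Econometrics* 150 (2009).
11. R. Ibragimov and U. K. Müller, t-statistic based correlation and heterogeneity robust inference, *J. Bus. Econom. Statist.* 28 (2010).
12. M. P. Leung, Network cluster-robust inference, *Econometrica* 91 (2023); arXiv:2103.01470.
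13. M. P. Leung, *Cluster-randomized trials with cross-cluster interference*, arXiv:2310.18836.
14. C. Stein, A bound for the error in the normal approximation to the distribution of a sum of dependent random variables, *Proc. Sixth Berkeley Symp.*, vol. 2 (1972).
15. A. N. Tikhomirov, On the convergence rate in the central limit theorem for weakly dependent random variables, *Theory Probab. Appl.* 25 (1980).
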